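\documentclass[11pt,a4paper,reqno]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathrm{Spin}(7)}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\re}{\mathrm e}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Div}{div}
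\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ima}{Im}

\begin{document}

\title{A sharp threshold for the harmonic flow of $\Sp$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We measure the mean oscillation of a $\Sp$-structure on a closed $8$-manifold by the length that its unit spinor loses under the linear heat equation. We prove that the harmonic $\Sp$-flow stays smooth for as long as this oscillation is at most
$\omega_*=1-\max_{\beta>0}\sin^2\beta/(1+\beta^2)=0.6405\ldots$,
and that it converges exponentially to a torsion-free structure if the bound holds at all scales. The constant is optimal for every metric: convex integration produces finite-time singularities from data with oscillation arbitrarily close to $\omega_*$. As a consequence, the unspecified small constant in the entropy theorem of Dwivedi, Loubeau and S\'a Earp can be taken to be $16/25$ at large scales, while no constant above $6/5$ works in general. The existence theorem applies equally to the harmonic map heat flow into spheres.
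\end{abstract}

\tableofcontents

\section{Introduction}

This paper determines how much a $\Sp$-structure may oscillate before its harmonic flow can become singular. Throughout, $M$ is a closed connected $8$-manifold and $\Phi_0$ is a smooth $\Sp$-structure on $M$, with metric $g$. The \emph{harmonic $\Sp$-flow} of Dwivedi, Loubeau and S\'a Earp \cite{DLS} is
\begin{equation}\label{HF}\tag{HF}
\partial_t\Phi=\Div T\diamond\Phi,\qquad \Phi(0)=\Phi_0 .
\end{equation}
Here $\diamond$ is the infinitesimal action of endomorphisms on forms, and the torsion $T$ is defined by $\nabla_m\Phi=T_m\diamond\Phi$ with $T_m\in\Omega^2_7$. The flow preserves $g$ and decreases the energy $E(\Phi)=\frac12\int_M|T|^2$. We write $\tau(\Phi_0)$ for its maximal existence time.

The main long-time result of \cite{DLS} is formulated in terms of the entropy
\[
\lambda(\Phi,\sigma)=\sup_{x\in M,\ 0<t\le\sigma}t\,\big(P_t|T_\Phi|^2\big)(x),\qquad P_t:=\exp(t\Delta).
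\]
If $\lambda(\Phi_0,\sigma)$ is below a constant depending on $g$ and $\sigma$, then the flow is immortal and subconverges to a structure with $\Div T=0$ \cite[Theorem C]{DLS}. The $\mathrm G_2$ case had been treated in \cite{DGK,Gri}. Subsequently Fadel, Loubeau, Moreno and S\'a Earp \cite{FLMS}, working with general $H$-structures, obtained convergence to a torsion-free limit when the energy is small in terms of $\sup|T_{\Phi_0}|$. They also showed that small energy alone does not prevent singularities. The more recent papers \cite{Dwi,FFLMS} turn to flows which move the metric. For harmonic maps, Koch and Lamm \cite{KL} and Wang \cite{Wan} proved well-posedness for rough data, in the latter case under smallness of the BMO seminorm. All these small-data results are perturbative, and their thresholds are not specified.

We replace the entropy by a weaker quantity, of BMO type, and find its exact threshold. As recalled in \S\ref{sec:prelim}, a $\Sp$-structure $\Phi$ is the square of a unit spinor $\psi$, unique up to sign. The heat semigroup $P_t$ of the connection Laplacian acts on spinors, and $|P_t\psi|\le1$.

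\begin{definition}[oscillation]
The \emph{oscillation} of $\Phi$ up to scale $\sigma\in(0,\infty]$ is
\[
\omega(\Phi,\sigma)=\sup_{x\in M,\ 0\le t<\sigma}\big(1-|P_t\psi|^2(x)\big).
\]
\end{definition}

For a map from a flat torus to $S^7$, this is the largest variance with respect to a heat kernel, that is, the square of the Garsia form of the BMO seminorm. It involves no derivative of $\Phi$. Set
\begin{equation}\label{eq:constants}
\rho_*=\max_{\beta>0}\frac{\sin\beta}{\sqrt{1+\beta^2}}=0.5995\ldots,\qquad \omega_*=1-\rho_*^2=0.6405\ldots
\end{equation}
In \S\ref{sec:existence} we prove the following.

\begin{thmx}[existence up to the threshold]\label{thmA}
Suppose that $\omega(\Phi_0,\sigma)\le\omega_*$.
\begin{enumerate}
\item[(i)] If $\sigma<\infty$, then $\tau(\Phi_0)>\sigma$.
\item[(ii)] If $\sigma=\infty$, then \eqref{HF} exists for all time and converges exponentially, in every $C^k$ norm, to a torsion-free $\Sp$-structure.
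\end{enumerate}
\end{thmx}

No bound on the curvature, torsion, energy or entropy is assumed. In \S\ref{sec:sharp} we show that $\omega_*$ cannot be increased, even if the constant is allowed to depend on $(M,g)$.

\begin{thmx}[singularities above the threshold]\label{thmB}
Let $\sigma\in(0,\infty]$, and let $\bar\Phi$ be a $\Sp$-structure with $\omega(\bar\Phi,\sigma)\le\omega_*$. For every $\varepsilon>0$ and every non-empty open set $W\subset M$, there is a smooth $\Sp$-structure $\Phi_0$, isometric to $\bar\Phi$ and equal to it outside $W$, such that
\[
\omega(\Phi_0,\sigma)<\omega_*+\varepsilon\qquad\text{and}\qquad\tau(\Phi_0)<\varepsilon .
\]
\end{thmx}

Every $\bar\Phi$ satisfies the hypothesis for small $\sigma$, and a torsion-free one satisfies it for $\sigma=\infty$. Thus Theorem \ref{thmA}(i) is sharp for every metric, and Theorem \ref{thmA}(ii) is sharp for every metric on which its conclusion can hold.

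The oscillation is controlled by the entropy [\S\ref{sec:entropy}]. This turns the small-entropy theorem into one with a universal numerical constant, which is within a factor of two of the best possible.

\begin{thmx}[explicit entropy bounds]\label{thmC}
\leavevmode
\begin{enumerate}
\item[(i)] Given $\Lambda<\omega_*$ and $\sigma>0$, there is $\varepsilon(g,\sigma,\Lambda)>0$ such that $\lambda(\Phi_0,\sigma)\le\Lambda$ and $E(\Phi_0)\le\varepsilon$ imply $\omega(\Phi_0,\infty)\le\omega_*$. Hence they imply the conclusion of Theorem \ref{thmA}(ii).
\item[(ii)] There is $\sigma_0(g)>0$ such that the same conclusions hold whenever
\[
\lambda(\Phi_0,\sigma)\le\tfrac{16}{25}\min\{1,\sigma/\sigma_0\}\qquad\text{for some }\sigma>0 .
\]
\item[(iii)] For all $\Lambda>\frac65$ and $\sigma>0$, the flat torus $\bR^8/\bZ^8$ carries compatible $\Sp$-structures of arbitrarily small energy with $\lambda(\Phi_0,\sigma)\le\Lambda$ and $\tau(\Phi_0)<\infty$.
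\end{enumerate}
\end{thmx}

Since $\lambda(\Phi,\sigma)\le\sigma\sup|T|^2$, part (ii) contains both the small-entropy and the small-torsion theorems of \cite{DLS}. For the same reason, part (i) contains the $\Sp$ case of the small-energy theorem of \cite{FLMS}.

The proof of Theorem \ref{thmA} uses neither a monotonicity formula nor $\varepsilon$-regularity. We run the nonlinear and the linear flow from the same spinor, and bound the angle between them by an explicit function of the length of the linear solution. Comparison with the linear solution is the starting point of \cite{KL,Wan}, and maximum principles for pairs of harmonic maps go back to J\"ager and Kaul \cite{JK}. The pairing of an extremal concave function with examples built by homogenisation is borrowed from the Bellman function theory of BMO, in particular from Stolyarov and Zatitskiy \cite{SZ}. Our examples use Nash's spirals \cite{Nas} and Gromov's loops \cite{Gro}, and their singularities come from a localised form of the argument of Chen and Ding \cite{CD}. To our knowledge, the angle estimate and the threshold $\omega_*$ are new even for the harmonic map heat flow into spheres, see Remark \ref{rem:general}.

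\bigskip
\noindent\textbf{Notation and Conventions.}
We write $\Delta=\nabla_k\nabla_k$ and $\Box=\partial_t-\Delta$, on functions and on spinors. Recall that $|P_tV|\le P_t|V|$ for every spinor $V$. As in \cite{DLS}, $|T|^2=T_{m;ab}T_{m;ab}$, summed over all indices in an orthonormal frame. All sections are smooth, and $\|\cdot\|$ is the supremum norm. Constants $C$ may vary between occurrences. Since $M$ has finitely many orientations and spin structures, we do not record dependence on these.

\section{Preliminaries on $\Sp$-structures and unit spinors}\label{sec:prelim}

We rewrite \eqref{HF} as a semilinear heat equation and collect two consequences of the maximum principle.

\subsection{The spinorial form of the flow}

The structure $\Phi_0$ determines a spin structure and a unit section $\psi_0$ of a real half-spinor bundle $\bS$ of rank $8$. There is a $\mathrm{Spin}(8)$-equivariant quadratic map $\psi\mapsto\Phi_\psi$, with $\Phi_{\psi_0}=\Phi_0$, by which the unit sphere of $\bS_x$ doubly covers the space of $\Sp$-structures at $x$ with the given metric and orientation; see \cite[Ch.~IV, \S10]{LM} and \cite[\S3.3]{DLS}. The next lemma is the counterpart of Grigorian's octonionic description of the $\mathrm G_2$ flow \cite{Gri}.

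\begin{lemma}
The torsion of $\Phi_\psi$ satisfies $|T|^2=2|\nabla\psi|^2$. A family $\Phi_{\psi(t)}$ solves \eqref{HF} if and only if
\begin{equation}\label{SF}
\Box\psi=e\,\psi,\qquad e:=|\nabla\psi|^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $A\in\Lambda^2$, let $A\diamond\psi$ be the infinitesimal spin action, with the sign for which the differential of $\psi\mapsto\Phi_\psi$ sends $A\diamond\psi$ to $A\diamond\Phi_\psi$. The resulting isomorphism $\Lambda^2\to\mathfrak{so}(\bS)$ preserves Hilbert--Schmidt norms. Indeed $\mathfrak{so}(8)$ is simple, and $e_1\wedge e_2$ acts as $\pm\frac12e_1e_2$, which has squared norm $2$.

The stabiliser $\Lambda^2_{21}$ is sent onto $\mathfrak{so}(\psi^\perp)$. Hence $\Lambda^2_7$ is sent onto the endomorphisms $X\otimes\psi^*-\psi\otimes X^*$ with $X\perp\psi$. So $A\mapsto A\diamond\psi$ is an isomorphism $\Lambda^2_7\to\psi^\perp$, and
\[
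|A|^2=2|A\diamond\psi|^2,\qquad A\diamond(A\diamond\psi)=-|A\diamond\psi|^2\psi\qquad(A\in\Lambda^2_7).
\]
It follows that $\nabla_m\psi=T_m\diamond\psi$. Taking the divergence gives $\Delta\psi+e\psi=\Div T\diamond\psi$.
\end{proof}

From now on we work with \eqref{SF}, and write $\tau(\psi_0)$ for $\tau(\Phi_{\psi_0})$. Note that $E=\int_Me$. Short-time existence and uniqueness are standard, cf.~\cite{LS}. So is the following consequence of the parabolic $L^p$ and Schauder estimates.
\begin{itemize}
\item[(R)] If $e\le K$ on $M\times[t_0,t_1)$ and $s>0$, then each derivative of $\psi$ is bounded on $M\times[t_0+s,t_1)$ in terms of $g$, $K$ and $s$. In particular, if $t_1<\infty$, the solution extends beyond $t_1$.
\end{itemize}

\subsection{Gradient and comparison estimates}

Since $\ip{\nabla\psi}{\nabla(e\psi)}=e^2$, commuting derivatives in \eqref{SF} gives
\begin{equation}\label{eq:bochner}
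\Box e\le-2|\nabla^2\psi|^2+2e^2+C(1+e),\qquad C=C(g).
\end{equation}
For any time-dependent spinor $w$, we also have
\begin{equation}\label{eq:product}
\Box\ip\psi w=e\ip\psi w-2\ip{\nabla\psi}{\nabla w}+\ip\psi{\Box w}.
\end{equation}
The first estimate adapts the classical gradient bound for maps into a hemisphere, cf.~\cite{Cho,Jos}, to a hemisphere whose pole moves.

\begin{lemma}[gradient estimate]\label{lem:gradient}
Let $\psi$ solve \eqref{SF} on $[0,t_1)$, with $t_1\le\infty$. Suppose that $|w|+|\nabla w|+|\Box w|\le K$ and $\ip\psi w\ge2c>0$ there. Then $e\le C(1+1/t)$, with $C=C(g,K,c)$.
\end{lemma}

\begin{proof}
Put $y=\sqrt{1+e}$ and $k=\ip\psi w-c\in[c,K]$. Since $|\nabla y|\le|\nabla^2\psi|$, \eqref{eq:bochner} gives $\Box y\le(e+C)y$. By \eqref{eq:product}, $\Box k\ge ek+c(y^2-1)-3Ky$. Therefore $G=y/k$ satisfies
\[
\Box G-2\ip{\nabla\log k}{\nabla G}=G\Big(\frac{\Box y}y-\frac{\Box k}k\Big)\le G(C'-c'G^2),
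\]
with $C',c'>0$ depending on $g$, $K$ and $c$. The maximum principle yields $G^2\le C'/c'+1/(2c't)$.
\end{proof}

\begin{lemma}[comparison]\label{lem:comparison}
Let $\psi$ solve \eqref{SF} on $[0,t_1]$. Let $w(t)$ be unit spinors with $|\nabla w|^2\le L$ and $\big|\Box w-|\nabla w|^2w\big|\le R$. If
\[
D:=\exp(3Lt_1)\big(\tfrac12\|\psi(0)-w(0)\|^2+Rt_1\big)<\tfrac12,
\]
then $\frac12|\psi-w|^2\le D$ on $M\times[0,t_1]$.
\end{lemma}

\begin{proof}
Let $f=\ip\psi w$, so that $1-f=\frac12|\psi-w|^2$. As long as $f\ge\frac12$, \eqref{eq:product} and Young's inequality give
\[
\Box(1-f)\le|\nabla w|^2(f^{-1}-f)+R\le3L(1-f)+R .
\]
Hence $1-f\le D<\frac12$ during that time, and by continuity up to $t_1$.
\end{proof}

\section{Oscillation, entropy and long-time existence}\label{sec:existence}

In this section $\psi$ solves \eqref{SF}, and $v(t)=P_t\psi_0$ solves the linear equation with the same initial value. We put $\rho=|v|\le1$. Where $v\ne0$, we let $\alpha\in[0,\pi]$ be the angle between $\psi$ and $v$.

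\subsection{The angle between the two flows}

\begin{lemma}\label{lem:angle}
Consider a point where $\rho>0$ and $0<\alpha<\pi/2$. Write $v=\rho n$ and $\psi=\cos\alpha\,n+\sin\alpha\,m$, with $n,m$ orthonormal. Decompose $\nabla_iv=y_in+z_im+Y_i$, with $Y_i\perp n,m$. Then
\[
\nabla\rho=y,\qquad\Box\rho=-\frac{|z|^2+|Y|^2}\rho,\qquad\Box\alpha\le\frac{-2\ip yz+\tan\alpha\,|Y|^2}{\rho^2}.
\]
\end{lemma}

\begin{proof}
The first identity is clear, and the second follows from $\Box\rho^2=-2|\nabla v|^2$. Write
\[
\nabla_i\psi=x_i(-\sin\alpha\,n+\cos\alpha\,m)+X_i,\qquad X_i\perp n,m .
\]
Differentiating $\rho\cos\alpha=\ip\psi v$ gives $\nabla\alpha=x-z/\rho$. We compute $\Box(\rho\cos\alpha)$ first from \eqref{eq:product} and then by the chain rule:
\begin{align*}
\Box(\rho\cos\alpha)&=\rho\cos\alpha\,(|x|^2+|X|^2)+2\sin\alpha\ip xy-2\cos\alpha\ip xz-2\ip XY,\\
\Box(\rho\cos\alpha)&=\cos\alpha\,\Box\rho-\rho\sin\alpha\,\Box\alpha+\rho\cos\alpha\,|x-z/\rho|^2+2\sin\alpha\ip y{x-z/\rho}.
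\end{align*}
On equating these, all terms containing $x$ cancel, as do those in $|z|^2$. What remains is
\[
\rho\sin\alpha\,\Box\alpha=-\frac{2\sin\alpha}\rho\ip yz-\frac{\cos\alpha}\rho|Y|^2+2\ip XY-\rho\cos\alpha\,|X|^2 .
\]
The last two terms add up to at most $|Y|^2/(\rho\cos\alpha)$, which proves the claim.
\end{proof}

No derivatives were commuted, so the curvature of $g$ does not appear. We now choose a function of $\rho$ which absorbs the term $\ip yz$ into a perfect square.

The maximum in \eqref{eq:constants} is attained at the unique $\beta_*\in(0,\pi/2)$ with
\[
\tan\beta_*=\beta_*+1/\beta_*,\qquad\text{namely}\quad\beta_*=1.1092\ldots
\]
Put $a=\cos\beta_*$ and $\gamma_*=\arctan(1/\beta_*)<\pi/4$. The equation for $\beta_*$ gives $\rho_*\cos\gamma_*=a$. For $\rho>a$, define
\[
\gamma(\rho)=\arccos(a/\rho),\qquad\cA(\rho)=\gamma(\rho)-\tan\gamma(\rho)+1/\beta_* .
\]
From $\gamma'=\cot\gamma/\rho$ we obtain
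\begin{equation}\label{eq:Aderiv}
\cA'=-\frac{\tan\gamma}\rho,\qquad\cA''=-\frac{\cot\gamma}{\rho^2}.
\end{equation}
Moreover $\gamma(1)=\beta_*$ and $\gamma(\rho_*)=\gamma_*$, so $\cA(1)=0$ and $\cA(\rho_*)=\gamma_*$. Consequently
\begin{equation}\label{eq:Aorder}
0\le\cA(\rho)\le\gamma_*\le\gamma(\rho)\qquad\text{for }\rho_*\le\rho\le1 .
\end{equation}

\begin{proposition}[angle estimate]\label{prop:angle}
If $\omega(\Phi_0,\sigma)\le\omega_*$, then $\alpha\le\cA(\rho)$ for $0\le t<\min\{\sigma,\tau(\Phi_0)\}$. In particular, $\ip\psi v\ge a$ at those times.
\end{proposition}

\begin{proof}
Fix $t_1<\min\{\sigma,\tau(\Phi_0)\}$. By hypothesis, $\rho_*\le\rho\le1$ on $M\times[0,t_1]$. The function $F=\alpha-\cA(\rho)$ is continuous there and vanishes at $t=0$.

At a point where $0<F\le\pi/12$, \eqref{eq:Aorder} gives $0<\alpha\le\gamma_*+F<\pi/3$. So $F$ is smooth nearby, and Lemma \ref{lem:angle} applies. By \eqref{eq:Aderiv},
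\[
\rho^2\,\Box\cA(\rho)=\tan\gamma\,(|z|^2+|Y|^2)+\cot\gamma\,|y|^2,
\]
and therefore
\[
\rho^2\,\Box F\le-\cot\gamma\,|y+\tan\gamma\,z|^2+(\tan\alpha-\tan\gamma)|Y|^2 .
\]
By \eqref{eq:Aorder} again, $\tan\alpha-\tan\gamma\le\tan(\gamma_*+F)-\tan\gamma_*\le4F$. Thus $\Box F\le KF$ at such points, with $K=4\rho_*^{-2}\max_{M\times[0,t_1]}|\nabla v|^2$.

Suppose that $F$ is positive somewhere. For small $\eta>0$, consider a point at which $F\exp(-(K+1)t)$ reaches $\eta$ for the first time. There $0<F\le\pi/12$ and $\Box F\ge(K+1)F$, a contradiction. Hence $F\le0$, and $\ip\psi v=\rho\cos\alpha\ge\rho_*\cos\gamma_*=a$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

As $t\to\infty$, the spinor $v(t)$ converges smoothly to the $L^2$-projection $v_\infty$ of $\psi_0$ onto the parallel spinors. In particular it is bounded in $C^1$ for all time. By Proposition \ref{prop:angle}, Lemma \ref{lem:gradient} applies with $w=v$. So $e$ is bounded for $0\le t<\min\{\sigma,\tau(\Phi_0)\}$, and (R) proves (i).

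Let $\sigma=\infty$. By (R), the solution is immortal and all its derivatives are bounded uniformly in time. For large $t$ we have $\ip\psi{v_\infty}\ge a/2$, so \eqref{eq:product} gives
\[
\frac d{dt}\int_M\ip\psi{v_\infty}=\int_Me\,\ip\psi{v_\infty}\ge\frac a2E(t).
\]
Thus $E$ is integrable in time. Being non-increasing, it tends to zero, and by interpolation $\|e\|\to0$.

Let $\mu_1$ be the first positive eigenvalue of $-\Delta$ on $\bS$. Then $\int|\Delta\psi|^2\ge\mu_1E$. Using $\ip{\Delta\psi}\psi=-e$, we find
\[
\frac{dE}{dt}=-2\int_M|\Delta\psi+e\psi|^2=-2\int_M\big(|\Delta\psi|^2-e^2\big)\le-2(\mu_1-\|e\|)E .
\]
So $E$ decays exponentially. By interpolation, so does every $C^k$ norm of $\nabla\psi$, and hence of $\partial_t\psi$. It follows that $\psi$ converges exponentially in every $C^k$ to a parallel unit spinor. The corresponding $\Sp$-structure is torsion-free. \qed

\begin{remark}
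The oscillation is continuous in the $C^0$ topology. Hence every structure with $\omega(\Phi,\infty)<\omega_*$ is uniformly close to structures of arbitrarily large energy and entropy to which Theorem \ref{thmA}(ii) applies.

Nor does the hypothesis confine $\psi_0$ to a hemisphere, as in \cite{Jos}. On a flat torus, take $\psi_0=c\circ u$, where $c$ is any unit-speed curve in $S^7$, and $u$ is a real function with large range and small BMO seminorm, such as a small multiple of a smoothly truncated logarithm. The variances of $\psi_0$ are at most those of $u$, while its image can be as dense in $S^7$ as we wish.
\end{remark}

\subsection{Proof of Theorem \ref{thmC}}\label{sec:entropy}

(i) Since $|v|\le1$, commuting derivatives gives $\Box|\nabla v|^2\le C(1+|\nabla v|^2)$, with $C=C(g)$. Hence $|\nabla v(s)|^2\le\exp(Cs)P_s(1+\frac12|T_{\Phi_0}|^2)$. As $\Box(1-|v|^2)=2|\nabla v|^2$, Duhamel's formula yields
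\[
1-|v(t)|^2=2\int_0^tP_{t-s}|\nabla v(s)|^2\,ds\le\exp(Ct)\big(2t+tP_t|T_{\Phi_0}|^2\big).
\]
Choose $t_0\in(0,\sigma]$ with $\exp(Ct_0)(2t_0+\Lambda)\le\omega_*$. Then $|v|\ge\rho_*$ for $t\le t_0$.

For later times, write $\psi_0=v_\infty+\psi'$, so that $\|\psi'\|_{L^2}^2\le E(\Phi_0)/\mu_1$. The parallel spinor $v_\infty$ has constant length, with $|v_\infty|^2=1-\|\psi'\|_{L^2}^2/\Vol(M)$. For $t\ge t_0$ we have $|P_t\psi'|\le P_t|\psi'|\le C(g,t_0)\|\psi'\|_{L^2}$. Therefore $|v|\ge1-C(g,t_0)\sqrt{E(\Phi_0)}$, which is at least $\rho_*$ if $\varepsilon$ is small.

\medskip
(ii) Take $\varepsilon$ from (i) with $\Lambda=\frac{16}{25}<\omega_*$ and $\sigma=1$. Put $\sigma_0=\max\{1,\Vol(M)/\varepsilon\}$. Since $\|P_t|T|^2\|$ is non-increasing in $t$, the hypothesis gives
\[
\lambda(\Phi_0,\sigma_0)\le\max\{1,\sigma_0/\sigma\}\,\lambda(\Phi_0,\sigma)\le\tfrac{16}{25}.
\]
In particular $\lambda(\Phi_0,1)\le\frac{16}{25}$. Averaging over $M$ at time $\sigma_0$ gives $2\sigma_0E(\Phi_0)\le\lambda(\Phi_0,\sigma_0)\Vol(M)$. Hence $E(\Phi_0)\le\varepsilon$, and (i) applies.

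\medskip
(iii) For the trivial spin structure, \eqref{SF} is the harmonic map heat flow into $S^7$. Given $\kappa>0$, choose a smooth function $\vartheta(r)$ equal to $\pi$ near $0$ and to $0$ for $r\ge1$, with $|r\vartheta'|^2\le\kappa$. For $x\in[-\frac12,\frac12]^7$ and $\delta<\frac14$, put
\[
\psi_\delta(x,x_8)=\Big(\cos\vartheta(|x|/\delta),\ \sin\vartheta(|x|/\delta)\,\frac x{|x|}\Big).
\]
Then $|T|^2\le2(6+\kappa)|x|^{-2}$ and $E=O(\delta^5)$. On $\bR^7$, the heat extension of $|x|^{-2}$ is largest at the origin, where it equals $1/(10t)$. The other periodic copies of the support are at distance at least $\frac14$ from the cube. They contribute at most $CE$ to $P_t|T|^2$, uniformly in $t$. Thus
\[
\lambda(\Phi_{\psi_\delta},\sigma)\le\frac{6+\kappa}5+O(\sigma\delta^5),
\]
which is at most $\Lambda$ if $\kappa$ and then $\delta$ are small.

As a map from the $7$-torus to $S^7$, $\psi_\delta$ has degree $\pm1$. By \cite{CD}, on a closed manifold of dimension at least $3$, the heat flow of a homotopically non-trivial map of sufficiently small energy into a closed manifold blows up in finite time. \qed

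\section{Singularities above the threshold}\label{sec:sharp}

Fix $\bar\Phi=\Phi_{\bar\psi}$, $\sigma$, $\varepsilon$ and $W$ as in Theorem \ref{thmB}. Fix also a coordinate ball $B\subset W$ whose closure lies in a chart.

We first uncouple the two requirements of the theorem. We find a spinor $U$ whose nonlinear flow is singular, and a different spinor $V$ whose linear flow remains long. We then add rapid oscillations to both, finitely many times, until they nearly agree. Each oscillation is averaged out almost instantly by the respective flow, so both properties survive.

\subsection{Singularities stable under uniform perturbation}

We use the almost monotonicity formula \cite[Theorem 5.2]{DLS}, which follows Hamilton \cite{Ham}, in this form. For a solution on $[0,t_0)$ with $t_0\le1$ and initial energy at most $E_0$,
\begin{equation}\label{eq:mono}
(t_0-s)\,P_{t_0-s}e(s)\le K_1t_0\,P_{t_0}e(0)+K_2\,s\,(E_0+1),\qquad0\le s<t_0,
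\end{equation}
where $K_1$ and $K_2$ depend only on $g$. We need a version of $\varepsilon$-regularity that is uniform as $t\to0$. It follows from the usual point-picking argument, cf.~\cite{Str}.

\begin{lemma}\label{lem:epsreg}
There are $\varepsilon_1,C_1>0$, depending on $g$ and $E_0$, with the following property. Let $\psi$ solve \eqref{SF} on $[0,2t]$, with energy at most $E_0$. Let $L\ge1$ satisfy $0<Lt\le\varepsilon_1$. If $P_se(0)\le L$ on $\bar B(x,\sqrt t/2)$ for all $s\ge t/2$, then $e(x,t)\le C_1L$.
\end{lemma}

\begin{proof}
Put $\bar e=1+e$, $R=\sqrt t/2$ and $Q_\ell(y,s)=\bar B(y,\ell)\times[s-\ell^2,s]$. Let $(y,s)\in Q_R(x,t)$ and $\ell\le R$. At times in $[\ell^2,2\ell^2]$, the heat kernel based at $y$ is at least $C^{-1}\ell^{-8}$ on $B(y,\ell)$. So \eqref{eq:mono}, with $t_0=s+\ell^2$, gives
\begin{equation}\label{eq:morrey}
\ell^{-8}\iint_{Q_\ell(y,s)}\bar e\le CLt .
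\end{equation}
Choose $r\in[0,R)$ maximising $(R-r)^2\max_{Q_r(x,t)}\bar e$. Let $m=\bar e(y,s)$ be the maximum of $\bar e$ on $Q_r(x,t)$. Put $\ell_0=(R-r)/2$ and $\ell=\min\{\ell_0,m^{-1/2}\}$.

On $Q_\ell(y,s)$ we have $\bar e\le4m$, so $\Box\bar e\le C\ell^{-2}\bar e$ there by \eqref{eq:bochner}. The parabolic mean value inequality and \eqref{eq:morrey} give $\ell^2m\le CLt$. If $C\varepsilon_1<1$, this forces $\ell=\ell_0$. Then $R^2\bar e(x,t)\le4\ell_0^2m\le4CLt$.
\end{proof}

\begin{definition}\label{def:stable}
A unit spinor $U$ is \emph{stably singular} if there is $\eta>0$ such that $\tau(\psi_0)<\varepsilon-\eta$ for every unit spinor $\psi_0$ with $\|\psi_0-U\|<\eta$.
\end{definition}

This is a $C^0$-open condition. For the rest of the paper, $\chi:\bR\to[0,1]$ is a smooth function equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$.

\begin{proposition}\label{prop:seed}
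For every ball $B'\subset M$, there is a stably singular $U$ such that $\supp(U-\bar\psi)\subset B'$ and $U\ne-\bar\psi$ at every point.
\end{proposition}

\begin{proof}
Take normal coordinates on a ball $B_{2R}\subset B'$. Trivialise $\bS\cong\bR\oplus\bR^7$ orthonormally over it, with $\bar\psi=(1,0)$. Let $h:S^7\to S^6$ be a smooth map generating $\pi_7(S^6)=\bZ_2$. By Freudenthal's theorem, its suspension is non-zero in $\pi_8(S^7)$. For $\delta<R/2$, set
\[
U_\delta=\big(\cos\vartheta_\delta,\ \sin\vartheta_\delta\;h(x/|x|)\big),\qquad\vartheta_\delta=\pi\big(\chi(|x|/\delta)-\chi(|x|/R)\big),
\]
and extend it by $\bar\psi$. Note that $U_\delta=-\bar\psi$ for $\delta\le|x|\le R/2$.

\smallskip
\emph{Step 1: if $\delta$ is small, every unit spinor with $\|\psi_0-U_\delta\|_{C^1}<\frac14$ has $\tau(\psi_0)\le\varepsilon/3$.}

Suppose that $\tau(\psi_0)>\varepsilon/3$. We will choose a small radius $r$ first, and $\delta\ll r$ afterwards. The constants $C$, $C'$, $L$ and $E_0$ below do not depend on $r$, $\delta$ or $\psi_0$.

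We have $e(0)\le C$ outside $B_\delta$, and $\int_{B_\delta}e(0)\le C\delta^6$. So the energy is at most some $E_0$. For $z\in B_{r/8}$, the heat kernel $H_s(y,z)$ is bounded in terms of $r$ whenever $y\notin B_{r/4}$ or $s\ge r^4/2$. Hence, for $\delta$ small in terms of $r$, we have $P_se(0)(y)\le L$ for all such $(y,s)$. For small $r$, Lemma \ref{lem:epsreg} now gives
\begin{equation}\label{eq:ebound}
e\le C_1L\qquad\text{on }(M\setminus B_{r/2})\times(0,r^4]\text{ and on }M\times\{r^4\}.
\end{equation}

Consider $d=1+\ip\psi{\bar\psi}\in[0,2]$ on the annulus $r/2\le|x|\le2r$. Initially $d\le\frac14$. By \eqref{eq:product} and \eqref{eq:ebound}, $\Box d\le C$ for $t\le r^4$. The maximum principle gives
\[
d\le\tfrac14+8\,(|x|/r-1)^2+C'r^{-2}t,
\]
because the middle term is at least $2$ on the boundary of the annulus and has Laplacian $O(r^{-2})$. Thus $d\le\frac14+C'r^2$ on $\partial B_r\times[0,r^4]$. By \eqref{eq:ebound}, it follows that $d\le\frac14+C'r^2+Cr$ on $B_r\times\{r^4\}$. We fix $r$ so that this is less than $1$.

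Let $S^7_-$ be the open hemisphere centred at $(-1,0)$. We have shown that the flow is a homotopy of maps of pairs $(\bar B_r,\partial B_r)\to(S^7,S^7_-)$, ending with a map into $S^7_-$. However, $\psi_0$ is homotopic to $U_\delta$ as a map of pairs. The latter represents the suspension of $h$ in $\pi_8(S^7,S^7_-)\cong\pi_8(S^7)$. This is a contradiction.

\smallskip
\emph{Step 2: for such $\delta$, the spinor $U_\delta$ is stably singular.}

Otherwise there are solutions $\psi^j$ with $\psi^j(0)\to U_\delta$ uniformly and $\tau(\psi^j(0))\ge2\varepsilon/3$. Let $w$ be the solution starting at $U_\delta$. Fix $t_1\in(0,\varepsilon/3)$ so small that $w(t_1)$ is defined and $\|w(t_1)-U_\delta\|_{C^1}<\frac18$.

By Lemma \ref{lem:comparison}, $\psi^j\to w$ uniformly on $M\times[0,t_1]$. By Lemma \ref{lem:gradient} and (R), the sequence $\psi^j(t_1)$ is bounded in $C^2$, so it converges to $w(t_1)$ in $C^1$. Step 1 then gives $\tau(\psi^j(0))\le t_1+\varepsilon/3<2\varepsilon/3$ for large $j$, a contradiction.

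\smallskip
Finally, replace $\vartheta_\delta$ by $(1-\kappa)\vartheta_\delta$, with $\kappa>0$ small. The resulting spinor is still stably singular, and it never equals $-\bar\psi$.
\end{proof}

\subsection{Admissible pairs and rapid oscillations}

Fix numbers
\[
0<\rho_0<\rho_1<\rho_2<\rho_3<\rho_*\qquad\text{with}\quad1-\rho_0^2<\omega_*+\varepsilon .
\]
For a spinor $V$, put $\mu(V)=\inf_{M\times[0,\sigma)}|P_tV|$. Then $|\mu(V)-\mu(V')|\le\|V-V'\|$, and by hypothesis $\mu(\bar\psi)\ge\rho_*$.

\begin{definition}
A pair of spinors $(U,V)$, both equal to $\bar\psi$ outside a compact subset of $B$, is \emph{admissible} if $U$ is a stably singular unit spinor and $\mu(V)>\rho_1$. To such a pair we associate the functions
\[
f=\ip UV,\qquad q=|V-fU|,\qquad\text{so that}\quad|V|^2=f^2+q^2 .
\]
\end{definition}

Among pairs with $|U|=1$ which satisfy the support condition, admissibility is $C^0$-open.

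\begin{lemma}\label{lem:start}
There is an admissible pair $(U,u\bar\psi)$, with $u:M\to[\rho_2,1]$, such that $U\ne-\bar\psi$ everywhere and $u=\rho_2$ wherever $U\ne\bar\psi$.
\end{lemma}

\begin{proof}
For every smooth $u:M\to[\rho_2,1]$ and $t\le1$, we have $|\nabla P_tu|\le Ct^{-1/2}$, with $C$ independent of $u$. Hence $|\Box((P_tu)\bar\psi)|\le Ct^{-1/2}$, and so
\[
|P_t(u\bar\psi)-(P_tu)\bar\psi|\le C\sqrt t .
\]
Choose $t_0\in(0,1]$ with $\rho_2-C\sqrt{t_0}>\rho_1$. For $t\ge t_0$, we have $|P_t(u\bar\psi)-P_t\bar\psi|\le C(t_0)\Vol\{u\ne1\}$. Therefore $\mu(u\bar\psi)>\rho_1$ if $1-u$ is supported in a sufficiently small ball inside $B$. Take such a $u$ equal to $\rho_2$ on a smaller ball $B'$, and apply Proposition \ref{prop:seed}.
\end{proof}

\begin{lemma}[insertion of loops]\label{lem:loops}
Let $\cU(x,\theta,s)$ and $\cV(x,\theta,s)\in\bS_x$ be smooth on $M\times(\bR/2\pi\bZ)\times[0,\infty)$, with $|\cU|=1$. Assume that both equal $\bar\psi(x)$ for $x$ outside a compact subset of $B$, and that:
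\begin{enumerate}
\item[(a)] $\cU_s=\cU_{\theta\theta}+|\cU_\theta|^2\cU$ and $\cV_s=\cV_{\theta\theta}$;
\item[(b)] as $s\to\infty$, $(\cU,\cV)$ converges uniformly to an admissible pair $(U(x),V(x))$;
\item[(c)] $|\cV|>\rho_1$ everywhere.
\end{enumerate}
Then, for large $N$, the pair $\big(\cU(x,Nx_1,0),\cV(x,Nx_1,0)\big)$ is admissible, where $x_1$ is the first coordinate on $B$.
\end{lemma}

\begin{proof}
Take $\eta<\mu(V)-\rho_1$ as in Definition \ref{def:stable} for $U$. The function $\kappa=|dx_1|^2$ is bounded below on $B$ by some $\kappa_0>0$. Fix $S$ such that $|\cU-U|<\eta/2$ and $|\cV-V|<\eta/2$ for $s\ge\kappa_0S$. For $0\le t\le t_N:=S/N^2$, define
\[
w_N(x,t)=\cU(x,Nx_1,N^2\kappa(x)t),\qquad v_N(x,t)=\cV(x,Nx_1,N^2\kappa(x)t),
\]
extended by $\bar\psi$ outside $B$. The third argument and its spatial derivatives are bounded independently of $N$. Hence
\[
\nabla w_N=N\,dx_1\otimes\cU_\theta+O(1),\qquad\Delta w_N=N^2\kappa\,\cU_{\theta\theta}+O(N),\qquad\partial_tw_N=N^2\kappa\,\cU_s,
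\]
and similarly for $v_N$. By (a),
\[
|\nabla w_N|^2\le CN^2,\qquad\big|\Box w_N-|\nabla w_N|^2w_N\big|\le CN,\qquad|\Box v_N|\le CN .
\]

Apply Lemma \ref{lem:comparison} on $[0,t_N]$, where $Lt_N=CS$ and $Rt_N=CS/N$. It gives $\eta'>0$ such that the following holds for large $N$. Any solution with $\|\psi(0)-w_N(0)\|<\eta'$ either has $\tau\le t_N$, or satisfies $\|\psi(t_N)-w_N(t_N)\|<\eta/2$ and hence $\|\psi(t_N)-U\|<\eta$. In both cases $\tau<\varepsilon-\eta+t_N$. So $w_N(0)$ is stably singular once $t_N<\eta/2$.

For the linear flow, $\|P_tv_N(0)-v_N(t)\|\le CS/N$ on $[0,t_N]$. By (c) and compactness, $|v_N|-\rho_1$ has a positive lower bound independent of $N$. For $t\ge t_N$ and large $N$, we have $\|P_tv_N(0)-P_{t-t_N}V\|<\eta$. These facts give $\mu(v_N(0))>\rho_1$ for large $N$.
\end{proof}

Our first loops are circles orthogonal to both $U$ and $V$.

\begin{lemma}[spirals]\label{lem:spiral}
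Let $(U,V)$ be admissible, and let $D\subset B$ be a ball on which $\operatorname{span}(U,V)$ has constant dimension. Let $r,\varphi\in C_c^\infty(D)$, with $0\le\varphi<\pi/2$. Then there is an admissible pair $(U',V')$, equal to $(U,V)$ outside $D$, with
\[
f'=f\cos\varphi+r\sin\varphi,\qquad|V'|^2=|V|^2+r^2,\qquad q'^2=q^2+(f\sin\varphi-r\cos\varphi)^2 .
\]
\end{lemma}

\begin{proof}
The bundle $\{U,V\}^\perp$ over $D$ is trivial, of rank at least $6$. Choose orthonormal sections $\xi_1,\xi_2$ of it, and put $\xi=\cos\theta\,\xi_1+\sin\theta\,\xi_2$. Define $\tilde\varphi(x,s)\in[0,\pi/2)$ by $\tan\tilde\varphi=\exp(-s)\tan\varphi$, and set
\[
\cU=\cos\tilde\varphi\,U+\sin\tilde\varphi\,\xi,\qquad\cV=V+r\exp(-s)\,\xi .
\]
Condition (a) holds because $\partial_s\tilde\varphi=-\sin\tilde\varphi\cos\tilde\varphi$. Condition (b) is clear, and (c) follows from $|\cV|\ge|V|\ge\mu(V)$. Now apply Lemma \ref{lem:loops}.
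\end{proof}

\begin{corollary}\label{cor:raise}
Let $(U,V)$ be admissible, and let $\rho'<\rho''$. Let $\Omega\subset B$ be an open set on which $f>0$, $|V|\le\rho''$, and $\operatorname{span}(U,V)$ has constant dimension. For every compact $K\subset\Omega$, there is an admissible pair, unchanged outside $\Omega$, such that
\[
q'=q,\qquad f'\ge f,\qquad|V'|\le\rho''\text{ on }\Omega,\qquad|V'|\ge\rho'\text{ on }K .
\]
\end{corollary}

\begin{proof}
Cover $K'=K\cap\{|V|\le\rho'\}$ by finitely many balls $D_j\subset\Omega\cap\{|V|<\rho''\}$. Choose $0\le\chi_j\in C_c^\infty(D_j)$ with $\sum\chi_j^2\le1$, and with equality on $K'$. Put $r_j=\chi_j(\rho''^2-|V|^2)^{1/2}$, using the original $V$.

Apply Lemma \ref{lem:spiral} successively with $r=r_j$ and $\tan\varphi=r_j/f$, where $f$ belongs to the current pair. Each step preserves $q$ and replaces $f$ by $(f^2+r_j^2)^{1/2}$ on $D_j$.
\end{proof}

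\subsection{Reduction of the angle}

For $0<b<\rho_3$, let $\cC(b)$ be the set of admissible pairs such that
\[
f>0,\quad|V|\le1,\quad q\le b\quad\text{on }M,\qquad\text{and}\qquad|V|\le\rho_3\quad\text{wherever }q>0 .
\]

\begin{lemma}\label{lem:b0}
The set $\cC(b_0)$ is non-empty for some $b_0\in(0,\rho_3)$.
\end{lemma}

\begin{proof}
Start with the pair of Lemma \ref{lem:start}. Where $q=0$ we have $U=\bar\psi$, and so $f>0$. Where $q>0$ we have $|V|=\rho_2$. Choose balls $D_1,\dots,D_J\subset\{q>0\}$ and functions $\chi_j\in C_c^\infty(D_j,[0,1])$ such that the sets $\{\chi_j=1\}$ cover the compact set $\{f\le0\}$. Take $r_0>0$ with $Jr_0^2\le\rho_3^2-\rho_2^2$, and $\varphi_0\in(0,\pi/2)$ with $r_0\tan\varphi_0>1$.

Apply Lemma \ref{lem:spiral} successively with $r=r_0\chi_j$ and $\varphi=\varphi_0\chi_j$. This is possible because $q$ never decreases. The set $\{q>0\}$ does not change, and $|V|\le\rho_3$ on it throughout. Each step preserves positivity of $f$ where it already holds. On $\{\chi_j=1\}$, the $j$-th step gives $f'\ge r_0\sin\varphi_0-\cos\varphi_0>0$. At the end, $f>0$ on all of $M$, and hence $\max q<\rho_3$.
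\end{proof}

The next step is where the value of $\rho_*$ matters. The loops now lie in the plane of $U$ and $V$. We exploit the fact that the nonlinear flow averages along arcs, whereas the linear flow averages along chords.

\begin{proposition}\label{prop:reduce}
For every $\delta\in(0,b_0/3]$, there is $c\in(0,\delta]$ with the following property. If $3\delta\le b\le b_0$ and $\cC(b)\ne\emptyset$, then $\cC(b-c)\ne\emptyset$.
\end{proposition}

\begin{proof}
\emph{Step 1: a splitting in the plane.}
Fix $\rho'$ with $\max\{b_0,\rho_1\}<\rho'<\rho_3$. The set
\[
Z=\{z=f+iq:\ f\ge0,\ \delta\le q\le b_0,\ \rho'\le|z|\le\rho_3\}
\]
is a compact subset of the open first quadrant $\mathcal Q\subset\bC$. For $z\in Z$, let $\beta=\arccos f$. This value maximises $\sin\beta-\beta f$ on $[0,\pi]$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:gain}
\sin\beta-\beta f-q\ \ge\ \sin\beta_*-(\beta_*f+q)\ \ge\ \sqrt{1+\beta_*^2}\,(\rho_*-\rho_3)>0 .
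\end{equation}
For a small weight $p\ge0$, define
\[
z_+=\re^{i(1-p)\beta},\qquad z_-=\frac{z-pz_+}{1-p},\qquad\hat z=\re^{ip\beta}z_-=\frac{\re^{ip\beta}z-p\,\re^{i\beta}}{1-p}.
\]
At $p=0$ we have $\hat z=z_-=z$, and the segment $[z_-,z_+]$ runs vertically upwards from $z$ to the unit circle. Also at $p=0$,
\[
\partial_p\Ima\hat z=\beta f+q-\sin\beta<0,\qquad\partial_p|\hat z|^2=2q(q-\sin\beta)<0,
\]
by \eqref{eq:gain}. By compactness, there are $p_0\in(0,1)$ and $c_0>0$ such that, for all $z\in Z$ and $0\le p\le p_0$,
\begin{equation}\label{eq:split}
\hat z\in\mathcal Q,\qquad|\hat z|\le\rho_3,\qquad\Ima\hat z\le q-c_0p,\qquad[z_-,z_+]\subset\mathcal Q\cap\{\rho_1<|\cdot|\le1\}.
\end{equation}

\emph{Step 2: a path between the two states.}
For $\nu\in\bR$, put
\[
\zeta(\nu)=z_-+\chi(\nu)(z_+-z_-),\qquad\vartheta(\nu)=-(1-\chi(2\nu))\,p\beta+\chi(2\nu)\arg\zeta(\nu).
\]
These depend smoothly on $(z,p,\nu)$. The pair $(\vartheta,\zeta)$ equals $(-p\beta,z_-)$ for $\nu\le0$, and $((1-p)\beta,z_+)$ for $\nu\ge1$.

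For $\nu\le\frac12$, the number $\re^{-i\vartheta}\zeta$ has modulus $|\hat z|$ and argument $(1-\chi(2\nu))\arg\hat z$. For $\nu\ge\frac12$, it equals $|\zeta|$. So, writing $\re^{-i\vartheta}\zeta=f'+iq'$, we always have $f'>0$ and $|\zeta|\le1$, and
\begin{equation}\label{eq:states}
\text{either}\quad q'=0,\qquad\text{or}\quad0<q'\le q-c_0p\ \text{ and }\ |\zeta|\le\rho_3 .
\end{equation}

\emph{Step 3: the loops.}
Let $(U,V)\in\cC(b)$. Apply Corollary \ref{cor:raise} with $\Omega=\{q>0\}$, $K=\{q\ge\delta\}$ and $\rho''=\rho_3$. The new pair is still in $\cC(b)$, so we may assume that $z(x)=f(x)+iq(x)\in Z$ wherever $q\ge\delta$.

On $\{q>\delta\}$, identify $\operatorname{span}(U,V)$ with $\bC$ through the orthonormal frame $U$, $(V-fU)/q$. Then $U=1$ and $V=z$. Choose a smooth function $p:M\to[0,p_0]$, compactly supported in $\{q>\delta\}$ and equal to $p_0$ on $\{q\ge2\delta\}$. For large $k$, evaluate the path of Step 2 at
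\[
z=z(x),\qquad p=p(x),\qquad\nu=k\big(\cos\theta-\cos\pi p(x)\big).
\]
Use the result as initial data for the linear heat equation in $(\theta,s)$, and call the solutions $\vartheta_k(x,\theta,s)$ and $\zeta_k(x,\theta,s)$. Set $\cU=\re^{i\vartheta_k}$ and $\cV=\zeta_k$. Where $p=0$ we have $\nu\le0$, and so $(\cU,\cV)=(U,V)$. We therefore extend $(\cU,\cV)$ by $(U,V)$ to all of $M$.

Condition (a) of Lemma \ref{lem:loops} holds because $\cU(x,\cdot,\cdot)$ moves on a great circle, with an angle that solves the heat equation. Condition (c) holds by \eqref{eq:split}, since $\zeta_k$ stays in the convex set $[z_-,z_+]$.

As $s\to\infty$, the functions $\vartheta_k$ and $\zeta_k$ converge uniformly to their means in $\theta$. The set $\{\nu>0\}$ is a fraction $p$ of the circle. The set $\{0<\nu<1\}$ has measure $O(k^{-1/2})$, uniformly in $x$. Hence, as $k\to\infty$, the means converge uniformly to
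\[
-(1-p)p\beta+p(1-p)\beta=0\qquad\text{and}\qquad(1-p)z_-+pz_+=z .
\]
So, for large $k$, the limit of $(\cU,\cV)$ as $s\to\infty$ is uniformly close to $(U,V)$, and is therefore admissible. This is condition (b).

Lemma \ref{lem:loops} now gives an admissible pair which obeys \eqref{eq:states} on $\{q>\delta\}$ and is unchanged elsewhere. Put $c=\min\{c_0p_0,\delta\}$. Then $q'\le b-c$ on $\{q\ge2\delta\}$, and $q'\le2\delta\le b-c$ on the complement. The new pair thus lies in $\cC(b-c)$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

Take $\delta\in(0,b_0/3]$ with $4\delta\le\rho_1-\rho_0$. By Lemma \ref{lem:b0} and finitely many applications of Proposition \ref{prop:reduce}, there is an admissible pair $(U,V)$ with $0<f\le1$ and $q<3\delta$. Then $\mu(fU)>\rho_1-3\delta$.

Lemmas \ref{lem:loops} and \ref{lem:spiral} and Corollary \ref{cor:raise} hold for any positive value of $\rho_1$, so we may use them with $\rho_1-3\delta$ in its place. Apply the corollary to the pair $(U,fU)$, whose span has dimension one, with
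\[
\Omega=B,\qquad K=\supp(fU-\bar\psi),\qquad\rho'=1-\delta,\qquad\rho''=1 .
\]
We obtain a pair $(U',f'U')$ in which $U'$ is stably singular and equals $\bar\psi$ outside $B$. Moreover $1-\delta\le f'\le1$ on $M$, and $\mu(f'U')>\rho_1-3\delta$. Hence $\mu(U')>\rho_1-4\delta\ge\rho_0$.

The structure $\Phi_0=\Phi_{U'}$ is isometric to $\bar\Phi$ and equals it outside $W$. It satisfies $\tau(\Phi_0)<\varepsilon$ and $\omega(\Phi_0,\sigma)\le1-\rho_0^2<\omega_*+\varepsilon$. \qed

\begin{remark}\label{rem:general}
The proof of Theorem \ref{thmA} uses only that $\bS$ is a Euclidean vector bundle with a metric connection over a closed connected manifold. It therefore holds, with the same constant, for the harmonic map heat flow into any round sphere, and for the isometric $\mathrm G_2$ flow in the form given in \cite{Gri}. The limit in (ii) is then a parallel section.

The proof of Theorem \ref{thmB} also applies to maps from a closed $d$-manifold to $S^d$, for $d\ge3$. One takes $h$ to be the identity of $S^{d-1}$, and \eqref{eq:mono} from \cite{Ham}. The inner bubble then has energy $O(\delta^{d-2})$, and $\{U,V\}^\perp$ still has rank at least two.
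\end{remark}

\begin{remark}
We have not determined the best constant for the entropy. Theorem \ref{thmC} shows that the supremum of the values of $\Lambda$ for which entropy at most $\Lambda$ and small energy guarantee long-time existence on every $(M,g)$ lies in $[\omega_*,\frac65]$. The upper bound is the entropy of the cone $x/|x|$ on $\bR^7\times\bR$. It would be interesting to know whether that is the true value.
\end{remark}

\end{document}
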